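\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{h_{\mathrm f}}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

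\title[Almost everywhere unique codings]{Critical base for almost everywhere unique codings of the fat Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 11A63, 37A35, 37B10}

\begin{abstract}
For $\beta\in(1,2)$ let $\cS_\beta$ be the fat Sierpinski gasket, consisting of the sums $\sum_{i\ge1}w_i/\beta^i$ with digits $w_i\in\{(0,0),(1,0),(0,1)\}$. We decide, for every $\beta\ne\sqrt3$, how many codings a typical point of $\cS_\beta$ has with respect to the natural measure. If $\beta>\sqrt3$ and $\beta$ is not a root of a polynomial with coefficients $0,\pm1$, then almost every point has exactly one coding, and the univoque set has Hausdorff dimension $\log3/\log\beta$. In every other case almost every point has a continuum of codings. No Diophantine condition is imposed. The same method shows that the overlaps of a homogeneous self-similar set on the line have measure zero whenever the similarity dimension is less than one and the difference system has no exact overlaps. This settles, for such sets, a problem going back to Bandt and Graf (1992). The main new step rules out second codings which differ from the first one only on a very sparse set of positions.
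\end{abstract}

\keywords{Fat Sierpinski gasket, unique coding, critical base, exact overlaps, entropy.}
\maketitle

\section{Introduction}

Fix $\beta\in(1,2)$ and let $\A=\{A,B,C\}$, where $A=(0,0)$, $B=(1,0)$ and $C=(0,1)$. The \emph{fat Sierpinski gasket} $\cS_\beta$ is the attractor of the three maps $f_a(x)=(x+a)/\beta$, $a\in\A$. It is the image of $\A^\N$ under
\[
\pi(w)=\sum_{i=1}^\infty\frac{w_i}{\beta^i},
\]
and the elements of $\pi^{-1}(x)$ are the \emph{codings} of $x$. If $\Delta_\beta$ denotes the convex hull of $\cS_\beta$, then the set $\mathcal O_\beta$ of points lying in at least two of the triangles $f_a(\Delta_\beta)$ has non-empty interior. So a point may have many codings. We study the \emph{univoque set}
\[
\cU_\beta:=\{x\in\cS_\beta:\ \#\pi^{-1}(x)=1\},
\]
and in particular its size for the \emph{natural measure} $\mu_\beta$, the image under $\pi$ of the uniform Bernoulli measure on $\A^\N$.

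The dimension of $\cS_\beta$ is known for most bases. Simon and Solomyak \cite{SS} found a dense set of bases for which it is smaller than the similarity dimension $\log3/\log\beta$. Jordan \cite{J} proved that the two are equal for almost every $\beta$ close to $2$, and Hochman \cite{H2} obtained $\dim_H\cS_\beta=\min\{2,\log3/\log\beta\}$ outside a set of bases of dimension zero.

Much less is known about $\cU_\beta$. Broomhead, Montaldi and Sidorov \cite{BMS} computed its dimension when $\beta$ is a multinacci number. For $\beta\le3/2$ the gasket has no holes, and Sidorov \cite{Si} showed that almost every point then has a continuum of codings. He singled out systems with holes as the main problem for further study. Kong and Li \cite{KL} considered the \emph{intrinsic univoque set}
\[
\widetilde\cU_\beta:=\{\pi(w):\ \pi(\sigma^nw)\notin\mathcal O_\beta\text{ for all }n\ge0\}\subseteq\cU_\beta,
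\]
where $\sigma$ is the shift. They described it by lexicographic inequalities, proved that it has positive dimension exactly when $\beta>\beta_c\approx1.55263$, and asked whether $\dim_H\cU_\beta=\dim_H\widetilde\cU_\beta$ for all $\beta$ \cite[Question 6.1]{KL}. The difficulty with $\cU_\beta$ is that a point of $\mathcal O_\beta$ can still have a unique coding, because the alternative digit may lead into a hole at an arbitrarily late time.

Let $\mathcal R$ be the countable set of real roots of non-zero polynomials with coefficients in $\{-1,0,1\}$. Our first result shows that $\sqrt3$ is the critical base for typical uniqueness, and it identifies all exceptional bases above $\sqrt3$.

\begin{main}\label{th:1}
Let $\beta\in(1,2)$.
\begin{enumerate}[{\rm(i)}]
\item If $\beta>\sqrt3$ and $\beta\notin\mathcal R$, then $\mu_\beta$-almost every point has a unique coding. Moreover,
\[
\dim_H\cU_\beta=\dim_H\cS_\beta=\frac{\log3}{\log\beta}>\dim_H\widetilde\cU_\beta .
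\]
\item If $\beta<\sqrt3$ or $\beta\in\mathcal R$, then $\mu_\beta$-almost every point has a continuum of codings, and $\dim_H\cU_\beta<\log3/\log\beta$.
\end{enumerate}
\end{main}

Part (ii) is a quick consequence of known results. Part (i) belongs to a general problem on self-similar sets. Bandt and Graf \cite{BG} asserted that if the Hausdorff dimension equals the similarity dimension, then the intersections of the first level pieces are null for the natural measure. Equivalently, almost every point has a unique coding. Their argument has a gap, and Simon and Xiao \cite{SX} recently raised the question again for sets on the line. The assertion is true when the packing measure is positive \cite{PSS}, but the packing measure can vanish \cite{O}. It is also true for almost every parameter in transversal families on the line with similarity dimension less than one \cite{SX}.

The recent proof of the exact overlaps conjecture on the line, by OpenAI \cite{OAI} and independently by Kittle and Kogler (see \cite{R}), does not decide the matter. Absence of dimension drop only means that $\pi$ becomes injective after a null set of sequences is removed, and a second coding of a typical point could lie in that null set.

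To state our second result, let $\A\subset\R^r$ be any finite alphabet with $\#\A\ge2$, let $\beta>1$, and define $\pi$ as above. We say that $(\A,\beta)$ has \emph{no exact overlaps} if for each $n$ the map $w\mapsto\sum_{i=1}^nw_i/\beta^i$ is injective on $\A^n$. For a probability vector $p=(p_a)_{a\in\A}$ with positive entries let $\mu_p$ be the image of $p^\N$ under $\pi$.

\begin{main}\label{th:2}
Let $\A\subset\R$ and $\beta>\#\A$. If $(\A-\A,\beta)$ has no exact overlaps, then for every $p$ with positive entries $\mu_p$-almost every point has a unique coding.
\end{main}

\begin{remark}\mbox{}
\begin{itemize}
\item Theorem \ref{th:1} (i) applies to all rational and all transcendental bases in $(\sqrt3,2)$. As far as we know, its conclusion was not known even for almost every base in this interval. The single base $\beta=\sqrt3$ is not covered by the theorem.
\item Theorem \ref{th:1} answers the above question of Kong and Li in the negative. Since $\mathcal R$ is dense in $(1,2)$ by \cite{P}, it also shows that $\beta\mapsto\dim_H\cU_\beta$ has a dense set of discontinuities in $(\sqrt3,2)$. For one-dimensional $\beta$-expansions the corresponding function is continuous \cite{KKL}.
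\item The overlap hypothesis of Theorem \ref{th:2} holds if $\beta$ is transcendental and the digits are algebraic. It also holds for $\A=\{0,1,u\}$ with $\beta=4$ and $u$ irrational, because $4$ is not a root of a non-zero polynomial with coefficients $0,\pm1,\pm2$. This is the family studied in \cite{PSS}. For $u=\sum_{k\ge0}4^{-2^k}$ the intersection of two first level pieces has the same dimension as the attractor \cite{SX}; by Theorem \ref{th:2} it nevertheless has measure zero.
\end{itemize}
\end{remark}

Our strategy is as follows. Two codings of one point differ by a sequence $(d_i)$ over $\A-\A$ with $\sum d_i/\beta^i=0$. In the gasket, a random sequence admits a given finite pattern of $k$ non-zero differences with probability $3^{-k}$. We show that in a word of length $n$ with prescribed value each non-zero digit carries at most $\log\gamma$ units of entropy, for some $\gamma<3$, up to a total error $o(n)$. This excludes second codings which differ from the first in a positive proportion of places. It says nothing about sparser ones, which may be arbitrarily sparse if $\beta$ is very well approximated by elements of $\mathcal R$. To exclude those we extract irreducible pieces from the difference sequences and superpose many independent shifted copies. The result is a word of positive density from which the pieces can almost be recovered, and which therefore has too much entropy.

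The paper is arranged as follows. Section \ref{s2} proves the entropy formula for stationary expansions which we need. In Section \ref{s3} we use it to count words with a given value; the base $\sqrt3$ appears there. Section \ref{s4} contains the superposition argument. Theorems \ref{th:1} and \ref{th:2} are proved in Section \ref{s5}, and Section \ref{s6} lists some questions.

\section{Entropy of stationary expansions}\label{s2}

Throughout, $\la=1/\beta$ and logarithms are natural. The \emph{value} of a word $e=e_1\ldots e_n$ is $v(e)=\sum_{i=1}^ne_i\la^i$. We write $\xi_{[a,b]}$ for the block $\xi_a\ldots\xi_b$, and $H$ and $I$ for Shannon entropy and mutual information.

\begin{proposition}\label{prop:21}
Let $T$ be an ergodic invertible transformation of a probability space, and let $\cE$ be a $T$-invariant $\sigma$-algebra. Let $\xi_k=\xi_0\circ T^k$ take values in a finite set $\D\subset\R$, and put $U_n=v(\xi_{[1,n]})$. Then
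\[
\lim_{n\to\infty}\frac1nH(\lfloor\beta^nU_n\rfloor\mid\cE)=\min\Big\{\log\beta,\ \lim_{n\to\infty}\frac1nH(U_n\mid\cE)\Big\}.
\]
\end{proposition}

The limit on the right exists by subadditivity. For trivial $\cE$ and under exponential separation, this formula is due to Hochman \cite{H1} for independent digits and to Jordan and Rapaport \cite{JR} for ergodic ones. For independent digits without separation it is contained in \cite{OAI}; see also Varj\'u \cite{V}. We need dependent digits, a conditioning and no separation all at once, so we give a proof. Its outline, in which entropy hidden at fine scales forces smoothness, is that of \cite{H1}. The small size of iterated sumsets, used in Lemma \ref{lem:23}, also plays a central role in \cite[Section 3]{OAI}.

In what follows $G$ and $G'$ are standard Gaussian variables, independent of each other and of everything else. For a bounded real random variable $X$, a $\sigma$-algebra $\cC$ and $t\in\R$ set
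\begin{equation}\label{eq:rho}
\rho_t(X\mid\cC):=\la^{-2t}\,\E\big(X-\E[X\mid X+\la^tG,\cC]\big)^2=1-\E\big(\E[G\mid X+\la^tG,\cC]\big)^2 .
\end{equation}
This number lies in $[0,1]$. It decreases when $\cC$ is enlarged, and it does not change when a $\cC$-measurable variable is added to $X$. The identity of Guo, Shamai and Verd\'u \cite[Theorem 1]{GSV}, applied to the conditional laws of $X$, says that
\begin{equation}\label{eq:gsv}
I(X;X+\la^sG\mid\cC)=\log\beta\int_{-\infty}^s\rho_t(X\mid\cC)\,dt .
\end{equation}
If $X$ takes finitely many values, then for $s=\infty$ the left side is to be read as $H(X\mid\cC)$.

We also use the following standard comparison. If $|X-X'|=O(\la^s)$, then
\begin{equation}\label{eq:comp}
H(\lfloor\beta^sX'\rfloor\mid X+\la^sG)=O(1),\qquad I(X;X+\la^sG\mid\cC)=H(\lfloor\beta^sX'\rfloor\mid\cC)+O(1).
\end{equation}
Both statements hold because $\beta^sX+G-\lfloor\beta^sX'\rfloor$ has bounded second moment.

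The first lemma is an integration by parts in the style of Stein's method. It says that if neither $Y$ nor $U+Y$ gives information on the fluctuation of $U$ at scale $\la^t$, then $Y$ is smooth at somewhat larger scales wherever $U$ fluctuates.

\begin{lemma}\label{lem:22}
Let $U,Y$ be bounded real random variables, let $\cE$ be a $\sigma$-algebra and let $t\in\R$. Put $\cF=\sigma(\cE,U+\la^tG')$, $u=\la^{-t}(U-\E[U\mid\cF])$ and
\[
\ep(t)=\big(\rho_t(U\mid\cE)-\rho_t(U\mid\cE,Y)\big)+\big(\rho_t(U\mid\cE)-\rho_t(U\mid\cE,U+Y)\big).
\]
Then $\E u^2=\rho_t(U\mid\cE)$, and $\|u\|_j\le2\|G\|_j$ for all $j\ge1$. If $K>0$, and $\varphi$ is $\sigma(\cE,Y+K\la^tG)$-measurable with $|\varphi|\le M$, then
\[
|\E[u^2G\varphi]|\le M\big(2K\sqrt{\ep(t)}+C_0/K\big),\qquad\text{where }C_0=8\,\E|G|^3.
\]
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{eq:rho} and $u=\E[G'\mid\cF]-G'$. Write $s=K\la^t$ and $\varphi=F(Y+sG)$, where $F$ is an $\cE$-measurable random function bounded by $M$. Let $\psi(y)$ be the average of $F(y+sG)$ over $G$. Differentiating the Gaussian kernel gives $|\psi|\le M$, $|\psi''|\le2M/s^2$ and
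\[
\E[u^2G\varphi]=s\,\E[u^2\psi'(Y)].
\]
By orthogonality, the two brackets in the definition of $\ep(t)$ are the second moments of $\E[u\mid\cF,Y]$ and $\E[u\mid\cF,U+Y]$. Now $\psi(Y)$ is $\sigma(\cF,Y)$-measurable, and $\psi(Y+\la^tu)$ is $\sigma(\cF,U+Y)$-measurable. Hence both $\E[u\psi(Y)]$ and $\E[u\psi(Y+\la^tu)]$ have modulus at most $M\sqrt{\ep(t)}$. By Taylor's formula,
\[
|\psi(Y+\la^tu)-\psi(Y)-\la^tu\,\psi'(Y)|\le Mu^2/K^2 .
\]
So $\la^t|\E[u^2\psi'(Y)]|\le2M\sqrt{\ep(t)}+MC_0/K^2$, and it remains to multiply by $K$.
\end{proof}

The next lemma replaces a separation assumption. The entropy of $U_n$ may sit at arbitrarily fine scales, but it cannot be spread thinly over many of them.

\begin{lemma}\label{lem:23}
Let $\D\subset\R$ be finite. There is $C_1=C_1(\D,\beta)$ such that, for every random word $\xi\in\D^n$, every $\sigma$-algebra $\cE$ and every $\tau\in(0,1]$,
\[
\Leb\{t:\ \rho_t(v(\xi)\mid\cE)\ge\tau\}\le C_1n\log(2/\tau).
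\]
\end{lemma}

\begin{proof}
Put $U=v(\xi)$ and $k=\lceil2\tau^{-4}\rceil$. Let $s_{i,a}$, for $1\le i\le n$ and $a\in\D$, be uniform on $\{1,\ldots,k\}$, independent of each other and of $(\xi,\cE)$. Set $Y=\sum_{i,a}s_{i,a}a\la^i$. Then $H(Y)\le n\,\#\D\log k$. The sum $U+Y$ is a function of the array $(s_{i,a}+\mathbf 1_{\{\xi_i=a\}})$, whose entries take $k+1$ values. Since $Y$ is independent of $(U,\cE)$, it follows from \eqref{eq:gsv} that
\[
\log\beta\int_\R\ep(t)\,dt=I(U;U+Y\mid\cE)\le n\,\#\D\log\frac{k+1}k\le\frac{n\,\#\D}k .
\]
Let $K=10C_0/\tau$. By the choice of $k$, the set where $\ep(t)>(\tau/20K)^2$ has measure $O(n)$.

Take $t$ outside this set with $\rho_t(U\mid\cE)\ge\tau$. Apply Lemma \ref{lem:22} with $\varphi$ the sign of $\widehat G=\E[G\mid Y+K\la^tG]$. As $u$ is independent of $(Y,G)$, we get $\tau\,\E|\widehat G|\le\tau/5$. By H\"older's inequality,
\[
\E\widehat G^2\le(\E|\widehat G|)^{2/3}(\E G^4)^{1/3}\le(3/25)^{1/3}<1/2 .
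\]
This means that $\rho_{t'}(Y)>1/2$, where $t'=t-\log K/\log\beta$. By \eqref{eq:gsv}, such $t'$ form a set of measure at most $2H(Y)/\log\beta=O(n\log(2/\tau))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:21}]
In this proof all entropies, informations, quantities $\rho_t$ and conditional expectations are also conditioned on $\cE$, which we omit from the notation. Let $X_j=\sum_{k>j}\xi_k\la^k$ and $X=X_0$, and let $h=\lim H(\xi_{[1,n]})/n$. Given the whole past, or the whole future, the block $\xi_{[1,n]}$ has entropy $nh$. Hence
\[
\iota_n:=I(\xi_{[1,n]};\xi_{(-\infty,0]})=I(\xi_{[1,n]};\xi_{[n+1,\infty)})=H(\xi_{[1,n]})-nh=o(n).
\]

\emph{Step 1. Averages of $\rho$ over windows.} Put $I_t=I(X;X+\la^tG)$ and $J_N=I(\xi_{[1,N]};X)$. By stationarity, $I_{t-N}=I(X_N;X_N+\la^tG)$. Given $\xi_{[1,N]}$, the variables $X$ and $X_N$ differ by a constant. So the chain rule yields
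\[
I_t-I_{t-N}=I(\xi_{[1,N]};X+\la^tG)-I(\xi_{[1,N]};X_N+\la^tG).
\]
The first term on the right is at most $J_N$ and tends to $J_N$ as $t\to\infty$. The second lies in $[0,\iota_N]$. Therefore, for every $N$,
\[
\frac{J_N-\iota_N}N\le\liminf_{t\to\infty}\frac{I_t}t\le\limsup_{t\to\infty}\frac{I_t}t\le\frac{J_N}N .
\]
Thus $I_t/t$ and $J_N/N$ have a common limit $\alpha$. By \eqref{eq:comp}, $\alpha$ is the limit on the left side of the proposition. The bound $I_t-I_{t-N}\le J_N$, together with \eqref{eq:gsv} and stationarity, gives
\begin{equation}\label{eq:upper}
\frac1N\int_a^{a+N}\rho_s(X_n)\,ds\le\frac{J_N}{N\log\beta}\qquad\text{for all }a\in\R,\ n\ge0 .
\end{equation}
Conditioning on the past changes $H(\lfloor\beta^NU_N\rfloor)$ by at most $\iota_N$. So by \eqref{eq:gsv} and \eqref{eq:comp},
\begin{equation}\label{eq:lower}
r_N:=\frac1N\int_0^N\rho_s(X\mid\xi_{(-\infty,0]})\,ds\longrightarrow\frac\alpha{\log\beta}\qquad\text{as }N\to\infty .
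\end{equation}

Let $h_0=\lim H(U_n)/n$. Clearly $\alpha\le\min\{\log\beta,h_0\}$. Suppose on the contrary that the inequality is strict.

\emph{Step 2. Choice of a scale.} Let $\ep_n(t)$ be the quantity in Lemma \ref{lem:22} for $U=U_n$ and $Y=X_n$, so that $U+Y=X$. By \eqref{eq:gsv} and \eqref{eq:comp},
\[
\log\beta\int_n^\infty\rho_t(U_n)\,dt=(h_0-\alpha)n+o(n).
\]
By Lemma \ref{lem:23}, the set where $\rho_t(U_n)<\tau$ contributes at most $C_1n\tau\log(2e/\tau)$ to this integral. So we can fix $\tau>0$ such that $\Leb\{t\ge n:\rho_t(U_n)\ge\tau\}\ge\tau n$ for all large $n$. On the other hand,
\begin{align*}
\log\beta\int_n^\infty\ep_n(t)\,dt&\le I(U_n;X_n)+I(U_n;X\mid U_n+\la^nG)\\
&\le\iota_n+J_n-I(X;U_n+\la^nG)=o(n),
\end{align*}
since $I(X;U_n+\la^nG)\ge H(\lfloor\beta^nX\rfloor)-O(1)=\alpha n+o(n)$ by \eqref{eq:comp}. Hence there are scales $t_n$ with
\[
t_n-n\to\infty,\qquad\rho_{t_n}(U_n)\ge\tau,\qquad\ep_n(t_n)\to0 .
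\]
Let $W=u^2$, with $u$ as in Lemma \ref{lem:22} at $t=t_n$. Then $W$ is measurable with respect to $(\cE,\xi_{[1,n]},G')$, we have $\E W\ge\tau$, and $\|W\|_4$ is bounded by an absolute constant.

\emph{Step 3. The contradiction.} Fix positive integers $N,M,k,L$. For $s\in\R$ and $j\in\Z$ put
\[
\widehat G_s=\E[G\mid X_n+\la^sG],\qquad G_{j,s}=\E[G\mid X_j+\la^sG,\ \xi_{(-\infty,j]}],
\]
and let $\varphi_s$ be $\widehat G_s$ truncated to $[-M,M]$. Then $\|\varphi_s-\widehat G_s\|_2^2\le3/M^2$. For $j\ge n$ the conditioning in $G_{j,s}$ is finer than that in $\widehat G_s$, so
\[
\|G_{j,s}-\widehat G_s\|_2^2=\rho_s(X_n)-\rho_{s-j}(X\mid\xi_{(-\infty,0]}).
\]
By \eqref{eq:upper} and \eqref{eq:lower}, the average of this over $s\in[j,j+N]$ is at most $e_N:=J_N/(N\log\beta)-r_N$, and $e_N\to0$. Moreover, for $j\ge n$,
\[
\E[WG\varphi_s]=\E[WG_{j,s}\varphi_s]\ge\E[WG_{j,s}^2]-\|W\|_4\,\|G\|_4\,\|\varphi_s-G_{j,s}\|_2 .
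\]
Let $\Gamma$ be the average of $G_{0,s}^2$ over $s\in[0,N]$ and over the Gaussian $G$. It is a square integrable function on the original space, it does not depend on $n$, and $\E\Gamma=1-r_N$. By stationarity we obtain, with an absolute constant $C_2$,
\begin{equation}\label{eq:window}
\frac1N\int_j^{j+N}\E[WG\varphi_s]\,ds\ge\E[W\cdot\Gamma\circ T^j]-C_2\big(\sqrt{e_N}+1/M\big).
\end{equation}

Average \eqref{eq:window} over the $k$ consecutive integers $j$ ending with $\lfloor t_n\rfloor-L-N$. For large $n$ they all exceed $n$. For the values of $s$ involved, $K=\beta^{t_n-s}$ lies in $[\beta^L,\beta^{L+N+k}]$. So by Lemma \ref{lem:22} the left side is at most $MC_0\beta^{-L}+o(1)$ as $n\to\infty$. Consequently, for an absolute constant $C_3$,
\[
\tau(1-r_N)\le MC_0\beta^{-L}+C_3\Big\|\frac1k\sum_{j=1}^k\Gamma\circ T^j-\E\Gamma\Big\|_2+C_2\big(\sqrt{e_N}+1/M\big).
\]
Let $L$, $k$, $M$ and $N$ tend to infinity, in this order, using the mean ergodic theorem. We get $\tau(1-\alpha/\log\beta)\le0$, a contradiction.
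\end{proof}

\section{Counting words with a given value}\label{s3}

Let $\D\subset\R^r$ be a finite set containing $0$. For a word $e\in\D^L$ let $Q(e)=\lfloor\beta^Lv(e)\rfloor$, with integer parts taken in each coordinate. The \emph{fibre entropy} of a stationary process $d=(d_i)_{i\in\Z}$ with values in $\D$ is
\[
\hf(d):=\limsup_{L\to\infty}\frac1LH\big(d_{[1,L]}\mid Q(d_{[1,L]})\big).
\]

\begin{definition}
A function $c:\D\to[0,\infty)$ is an \emph{admissible cost} if $\hf(d)\le\E\,c(d_1)$ for every ergodic stationary process $d$ with values in $\D$. For a word $e$ we write $c(e)=\sum_ic(e_i)$.
\end{definition}

The next proposition turns this into a bound that is uniform over all points. It plays the role of Shmerkin's Frostman estimate \cite{Sh}, which requires exponential separation. The proof is the usual argument behind the variational principle.

\begin{proposition}\label{prop:32}
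Let $c$ be an admissible cost. Let $e\in\D^n$ be a random word and $V$ a finitely valued random variable such that, given $V$, the value $v(e)$ lies in a ball of radius $O(n\la^n)$. Then
\[
H(e\mid V)\le\E\,c(e)+o(n),
\]
where the error term does not depend on $e$ and $V$.
\end{proposition}

\begin{proof}
Let $Z_n$ be the maximum over $x\in\R^r$ of $\sum\exp(-c(e))$, the sum being over all $e\in\D^n$ with $|v(e)-x|\le\la^n$. A ball of radius $O(n\la^n)$ is covered by $O(n^r)$ balls of radius $\la^n$. So Gibbs' inequality gives $H(e\mid V)\le\E\,c(e)+\log Z_n+O(\log n)$, and it suffices to show that $\log Z_n\le o(n)$.

Suppose that $\log Z_n\ge\ep n$ along a subsequence, for some $\ep>0$. For a maximizing $x$, choose a word $e$ among those in the sum with probability $\exp(-c(e))/Z_n$. Then $\log Z_n=H(e)-\E\,c(e)$. Extend $e$ by zeros to a two-sided sequence, and let $\nu_n$ be the average of the laws of $\sigma^ke$ for $0\le k<n$. Passing to a further subsequence, $\nu_n$ converges to a shift invariant measure $\nu$.

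Fix $L$ and let $F_L(\nu)=H_\nu(d_{[1,L]}\mid Q(d_{[1,L]}))$. This is a continuous concave function of $\nu$. If $k+L\le n$, then given $e_{[1,k]}$ the variable $Q(e_{[k+1,k+L]})$ takes $O(1)$ values, with a bound independent of $L$. Therefore
\[
H(e_{[k+1,k+L]}\mid e_{[1,k]})\le H\big(e_{[k+1,k+L]}\mid Q(e_{[k+1,k+L]})\big)+O(1).
\]
Summing over $k$ gives $L\,H(e)-O(L^2)\le nF_L(\nu_n)+O(n)$. Hence
\begin{equation}\label{eq:var}
\ep\le\frac{F_L(\nu)+O(1)}L-\E_\nu c(d_1).
\end{equation}
Now $F_L(\nu)=H_\nu(d_{[1,L]})-H_\nu(Q(d_{[1,L]}))$. The entropy rate of $\nu$ is the average of those of its ergodic components, and the second term is at least its average over the components. By Fatou's lemma, $\limsup F_L(\nu)/L$ is at most the average of $\hf$ over the components, and so at most $\E_\nu c(d_1)$. This contradicts \eqref{eq:var}.
\end{proof}

\subsection{Admissible costs on the line}

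\begin{lemma}\label{lem:33}
Let $\D\subset\R$, and suppose that $(\D,\beta)$ has no exact overlaps. If $c\ge0$ and $\sum_{\delta\in\D}e^{-c(\delta)}\le\beta$, then $c$ is admissible.
\end{lemma}

\begin{proof}
Let $d$ be ergodic with entropy $h\le H(d_1)$. Since a word is determined by its value, Proposition \ref{prop:21} gives $\hf(d)=\max\{0,h-\log\beta\}$. By Gibbs' inequality, $H(d_1)\le\E\,c(d_1)+\log\beta$.
\end{proof}

\subsection{An admissible cost for the gasket}

For the alphabet of the gasket,
\[
\D=\A-\A=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}.
\]
Here $(\D,\beta)$ may have exact overlaps even if $\beta\notin\mathcal R$. The following random sign argument, familiar from set-pair inequalities, controls their effect.

\begin{lemma}\label{lem:34}
Let $\beta\notin\mathcal R$ and $F\subseteq\{1,\ldots,n\}$. Let $x\in\{-1,0,1\}^n$ be a random word, no two of whose possible outcomes have opposite signs at a position outside $F$. Then
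\[
H(x\mid v(x))\le\log2\cdot\E\,\#\{i\in F:x_i\ne0\}.
\]
\end{lemma}

\begin{proof}
Choose independent uniform signs $s_i$ for $i\in F$, and say that a word $y$ \emph{fits} if $y_i\in\{0,s_i\}$ for all $i\in F$. If two possible outcomes with the same value both fit, then their difference has entries in $\{-1,0,1\}$ and value $0$. As $\beta\notin\mathcal R$, they are equal. Hence the probabilities $2^{-\#\{i\in F:\,y_i\ne0\}}$ sum to at most $1$ over the outcomes $y$ with a given value. The lemma follows from Gibbs' inequality.
\end{proof}

\begin{lemma}\label{lem:35}
Let $\beta\in(\sqrt3,2)\setminus\mathcal R$ and $\gamma=6/(\beta^2-1)$. Then $2<\gamma<3$, and the cost given by $c(0)=0$ and $c(\delta)=\log\gamma$ for $\delta\ne0$ is admissible.
\end{lemma}

\begin{proof}
The bounds on $\gamma$ are immediate. From $\gamma>2$ and $1+6/\gamma=\beta^2$ we get
\begin{equation}\label{eq:gamma}
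4/\gamma\le1+2/\gamma\le\beta .
\end{equation}
Let $d_i=(x_i,y_i)$ be an ergodic process, and let $\cE$ be generated by all the $x_i$. Put
\[
a=\PP(x_1\ne0),\qquad b=\PP(x_1=0,\ y_1\ne0),
\]
so that $\E\,c(d_1)=(a+b)\log\gamma$. By the Abramov--Rokhlin formula the entropy of $d$ is $h_1+h_2$, where $h_1\le H(x_1)$ is the entropy of $(x_i)$ and $h_2\le H(y_1\mid x_1)$ is that of $(y_i)$ given $\cE$. Also,
\[
H\big(Q(d_{[1,L]})\big)\ge H\big(Q(x_{[1,L]})\big)+H\big(Q(y_{[1,L]})\mid\cE\big).
\]
Lemma \ref{lem:34} with $F=\{1,\ldots,L\}$ gives $H(x_{[1,L]}\mid v(x_{[1,L]}))\le La\log2$. If $x_i\ne0$, then $y_i\in\{0,-x_i\}$. So, given $\cE$, the same lemma applies to $y_{[1,L]}$ with $F=\{i:x_i=0\}$, and gives $H(y_{[1,L]}\mid v(y_{[1,L]}),\cE)\le Lb\log2$. Applying Proposition \ref{prop:21} to $(x_i)$, and to $(y_i)$ given $\cE$, we conclude that
\[
\hf(d)\le\max\{H(x_1)-\log\beta,\ a\log2\}+\max\{H(y_1\mid x_1)-\log\beta,\ b\log2\}.
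\]
We bound each of the four resulting sums by $(a+b)\log\gamma$, using Gibbs' inequality and \eqref{eq:gamma}.

Case I. We have $H(x_1)+H(y_1\mid x_1)=H(d_1)\le(a+b)\log\gamma+\log(1+6/\gamma)$, and the last term equals $2\log\beta$.

Case II. We have $H(x_1)-\log\beta\le a\log\gamma+\log(1+2/\gamma)-\log\beta\le a\log\gamma$, and $b\log2\le b\log\gamma$.

Case III. Since $y_1$ takes at most two values when $x_1$ is a given non-zero digit,
\[
H(y_1\mid x_1)\le a\log2+b\log\gamma+(1-a)\log(1+2/\gamma).
\]
Hence
\[
a\log2+H(y_1\mid x_1)-(a+b)\log\gamma\le a\log(4/\gamma)+(1-a)\log(1+2/\gamma)\le\log\beta .
\]

Case IV. Clearly $a\log2+b\log2\le(a+b)\log\gamma$.
\end{proof}

\section{Excluding a second coding}\label{s4}

In this section $\A\subset\R^r$ is a finite alphabet, $p$ is a probability vector on $\A$ with positive entries, and $\D=\A-\A$. For $\delta\in\D$ define
\[
q(\delta):=\sum_{a\in\A:\ a-\delta\in\A}p_a,\qquad\ell(\delta):=\log\frac1{q(\delta)} .
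\]
Then $\ell(0)=0$. If $\delta\ne0$, a digit $a$ minimizing $\langle a,\delta\rangle$ has $a-\delta\notin\A$. So $\kappa:=\min_{\delta\ne0}\ell(\delta)$ is positive.

\begin{proposition}\label{prop:41}
Suppose that $(\A,\beta)$ has no exact overlaps, and that $\theta\ell$ is an admissible cost for some $\theta\in(0,1)$. Then $\mu_p$-almost every point has a unique coding.
\end{proposition}

We assume these hypotheses for the rest of the section.

\subsection{Irreducible clusters}

A \emph{term} is a pair $(i,\delta)$ with \emph{position} $i\in\N$ and digit $\delta\in\D\setminus\{0\}$. A \emph{cluster} is a non-empty finite set $P$ of terms with distinct positions. We put
\[
v(P)=\sum_{(i,\delta)\in P}\delta\la^i,\qquad\ell(P)=\sum_{(i,\delta)\in P}\ell(\delta).
\]
Since $v(P)$ is the difference of the values of two distinct words over $\A$ of the same length, it is never zero. Two clusters $P,P'$ are \emph{close} if $1/3\le|v(P)|/|v(P')|\le3$. The \emph{key} of the pair $\{P,P'\}$ is the sum of $2^i$ over the positions of $P$ and those of $P'$.

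The \emph{merging procedure} on a cluster starts from its partition into single terms. As long as some two parts are close, it replaces the close pair with the smallest key by its union. Different pairs have different keys, so there is no ambiguity, and the procedure commutes with shifting all positions. A cluster $P$ is \emph{irreducible} if the procedure ends with the single part $P$. The $2\#P-1$ parts which appear along the way are then called the \emph{nodes} of $P$.

\begin{lemma}\label{lem:42}
Let $d\in\D^\N$ satisfy $d_1\ne0$ and $\sum_id_i\la^i=0$. Run the merging procedure on the terms $(i,d_i)$ with $i\le n$ and $d_i\ne0$, and let $P_n$ be the final part containing position $1$. Then $P_n$ is irreducible, $P_n\subseteq P_{n+1}$ and $\#P_n\to\infty$. Moreover $|v(P_n)|=O(\la^n)$, uniformly in $d$.
\end{lemma}

\begin{proof}
Each merge inside $P_n$ has the smallest key among all close pairs, and in particular among those inside $P_n$. So the procedure on $P_n$ alone performs the same merges, and $P_n$ is irreducible.

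Pairs with all positions at most $n$ have smaller keys than pairs involving position $n+1$. So the procedure for $n$ is an initial segment of that for $n+1$, which gives $P_n\subseteq P_{n+1}$.

No two final parts are close. Hence the norms of their values, in decreasing order, drop by a factor larger than $3$ at each step. The largest is therefore at most twice the norm of their sum, and this sum is $-\sum_{i>n}d_i\la^i=O(\la^n)$. Finally, if $P_n$ were eventually constant, its value would be zero, which is impossible.
\end{proof}

For $a,b>0$ put $g(a,b)=a\log(1+b/a)+b\log(1+a/b)$, and let $g(0,b)=0$. This function is concave and increasing in each variable, and
\begin{equation}\label{eq:g}
g(a,b)\le a\log(e+eb/a).
\end{equation}
A random vector of $b$ non-negative integers whose sum has mean at most $a$ has entropy at most $g(a,b)$, the extremal case being that of independent geometric entries.

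The next lemma says that superposed irreducible clusters can be separated again, at a price which depends only on the accidental coincidences of scale between them.

\begin{lemma}\label{lem:43}
Let $P^1,\ldots,P^m$ be random irreducible clusters with finitely many possible outcomes. Let $\mathcal P$ be the multiset $\{P^1,\ldots,P^m\}$ and $\mathcal T$ the multiset of all their terms. Let $R$ be the number of close pairs consisting of a node of $P^i$ and a node of $P^j$, summed over $i<j$. Then
\[
H(\mathcal P\mid\mathcal T)\le g(\E R,\ \E\#\mathcal T).
\]
\end{lemma}

\begin{proof}
List the elements of $\mathcal T$ in a fixed order. Each has an \emph{owner} $j$; equal terms are assigned to their owners in increasing order. We recover $\mathcal P$ from $\mathcal T$ by asking questions.

Start from the partition of the list into single terms. Among the close pairs of current parts which have not been refused, take one with the smallest key, breaking ties by means of the list. Ask whether the two parts have the same owner. If so, merge them, and otherwise mark the pair as refused. Stop when no pair is left to ask about.

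Pairs with a common owner are never refused. So, by induction, the merges among the terms of owner $j$ are those of the merging procedure on $P^j$, in the same order. In particular every current part is a node of its owner. By irreducibility, the final parts are $P^1,\ldots,P^m$. There are $\#\mathcal T-m$ positive answers and at most $R$ negative ones.

Thus $\mathcal P$ is determined by $\mathcal T$ and by the numbers of negative answers before, between and after the positive ones. These form a vector of at most $\#\mathcal T$ non-negative integers with sum at most $R$. Therefore $H(\mathcal P\mid\mathcal T)\le\E\,g(\E[R\mid\mathcal T],\#\mathcal T)$, and the lemma follows from Jensen's inequality.
\end{proof}

\subsection{Superposition}

\begin{proof}[Proof of Proposition \ref{prop:41}]
Let $w$ have law $p^\N$. Let $\Omega_0$ be the compact set of those $w$ for which $\pi(w)$ has a coding $w'$ with $w'_1\ne w_1$. If $\pi(w)$ has two codings, then $\sigma^kw\in\Omega_0$ for some $k\ge0$. So it suffices to show that $q_0:=\PP(\Omega_0)$ is zero.

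Suppose on the contrary that $q_0>0$. For $w\in\Omega_0$ take the lexicographically smallest such $w'$, for some ordering of $\A$. Let $P_n$ be the clusters given by Lemma \ref{lem:42} for $d=w-w'$. Fix a small $\eta>0$. Below, the constants in $O(\cdot)$ do not depend on $\eta$ or $n$, and $o(\cdot)$ refers to $n\to\infty$ with $\eta$ fixed.

\emph{Step 1. A random cluster with few late terms.} Let $n_0=1$ and $n_{i+1}=\lceil(1+\eta)n_i\rceil$. The quantities $\log(\#P_{n_{i+1}}/\#P_{n_i})$ are non-negative, and their sum over $i<k$ is at most $\log n_k$, which is at most $2\eta k$ for large $k$. Hence for infinitely many $i$ the $i$-th of them has mean at most $3\eta$ given $\Omega_0$. For such an $i$ put
\[
n=n_{i+1},\qquad N=n-n_i\ge\eta n/2 .
\]
From now on $n$ tends to infinity through these values. By Markov's inequality there is an event $\Omega_1\subseteq\Omega_0$ of probability at least $q_0/2$ on which $\#P_n-\#P_{n-N}\le6\eta\,\#P_n$.

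Let $P$ be a random cluster with the law of $P_n$ given $\Omega_1$, and let $f=\E\#P$. Then $P$ is irreducible, it contains position $1$, and $|v(P)|=O(\la^n)$. At most $6\eta\,\#P$ of its positions exceed $n-N$. Since $\#P_n\to\infty$ on $\Omega_0$, we have $f\to\infty$.

The cluster $P_n$ can equal a given cluster $P'$ only if $w_i-\delta\in\A$ for all $(i,\delta)\in P'$. This has probability $e^{-\ell(P')}$. So $\PP(P=P')\le(2/q_0)e^{-\ell(P')}$, and
\begin{equation}\label{eq:HP}
H(P)\ge\E\,\ell(P)-\log(2/q_0).
\end{equation}

\emph{Step 2. Independent shifted copies.} Let $m=\lceil\eta N/f\rceil$ and $\Lambda=mf$. Then
\begin{equation}\label{eq:size}
m\le N,\qquad\Lambda\ge\eta N\ge\eta^2n/2,\qquad m(m-1)f^2/N\le\eta\Lambda .
\end{equation}
Take $m$ independent copies of $P$, and shift their positions by independent amounts, uniform on $\{0,\ldots,N-1\}$. Call the resulting clusters $P^1,\ldots,P^m$, and define $\mathcal P$, $\mathcal T$ and $R$ as in Lemma \ref{lem:43}. Then $\E\#\mathcal T=\Lambda$. Each $P^j$ determines its shift through its first position. Hence
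\begin{equation}\label{eq:low}
H(\mathcal P)\ge m\big(H(P)+\log N\big)-\log m!\ge mH(P).
\end{equation}

A given node of one copy and a given node of another become close only if the difference of the two shifts lies in a certain interval of length $2\log3/\log\beta$. This has probability $O(1/N)$. So $\E R=O(m(m-1)f^2/N)=O(\eta\Lambda)$ by \eqref{eq:size}. By Lemma \ref{lem:43} and \eqref{eq:g},
\begin{equation}\label{eq:up1}
H(\mathcal P\mid\mathcal T)=O\big(\Lambda\eta\log(1/\eta)\big).
\end{equation}

\emph{Step 3. The entropy of $\mathcal T$.} Let $V$ be the multiset of those terms of $\mathcal T$ whose position exceeds $n$ or is shared with another term of $\mathcal T$. By Step 1 and \eqref{eq:size},
\[
\E\#V\le6\eta\Lambda+m(m-1)f^2/N\le7\eta\Lambda .
\]
There are at most $2n\,\#\D$ possible terms, and $n\le2\Lambda/\eta^2$. So by \eqref{eq:g},
\begin{equation}\label{eq:up2}
H(V)\le g(7\eta\Lambda,\ 2n\,\#\D)=O\big(\Lambda\eta\log(1/\eta)\big).
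\end{equation}
The remaining terms, completed by zeros, form a word $e\in\D^n$, and $(e,V)$ determines $\mathcal T$. The values of all terms in $\mathcal T$ add up to $\sum_jv(P^j)=O(n\la^n)$. Thus, given $V$, the value $v(e)$ lies in a ball of radius $O(n\la^n)$. Proposition \ref{prop:32} for the cost $\theta\ell$ yields
\begin{equation}\label{eq:up3}
H(e\mid V)\le\theta m\,\E\,\ell(P)+o(n).
\end{equation}

Finally, $H(\mathcal P)\le H(V)+H(e\mid V)+H(\mathcal P\mid\mathcal T)$. Combining \eqref{eq:HP} with \eqref{eq:low}--\eqref{eq:up3}, and using $\E\,\ell(P)\ge\kappa f$, we find
\[
(1-\theta)\kappa\Lambda\le(1-\theta)m\,\E\,\ell(P)\le m\log(2/q_0)+O\big(\Lambda\eta\log(1/\eta)\big)+o(n).
\]
Divide by $\Lambda$ and let $n\to\infty$. Since $m/\Lambda=1/f\to0$ and $\Lambda\ge\eta^2n/2$, we obtain $(1-\theta)\kappa=O(\eta\log(1/\eta))$. This is false for small $\eta$, and the proof is complete.
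\end{proof}

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{s5}

We use the following case of a theorem of Feng and Hu \cite[Theorem 2.8]{FH}. If $w$ is uniformly distributed on $\{A,B,C\}^\N$, then $\mu_\beta$ is exact dimensional and
\begin{equation}\label{eq:FH}
\dim_H\mu_\beta=\frac{\log3-H(w_1\mid\pi(w))}{\log\beta}.
\end{equation}
We also use an elementary covering estimate. The sequences which avoid a given word of length $k$ project to a set of dimension at most
\begin{equation}\label{eq:avoid}
\frac{\log(3^k-1)}{k\log\beta}<\frac{\log3}{\log\beta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:1}]
(i). An exact overlap for $(\A,\beta)$ would give, in one of the two coordinates, a relation showing that $\beta\in\mathcal R$. So there is none. Each non-zero $\delta\in\A-\A$ is a difference of two digits in exactly one way, and thus $\ell(\delta)=\log3$. By Lemma \ref{lem:35} the cost $\theta\ell$ is admissible for $\theta=\log\gamma/\log3<1$. Proposition \ref{prop:41} now gives $\mu_\beta(\cU_\beta)=1$.

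It follows that $H(w_1\mid\pi(w))=0$. By \eqref{eq:FH},
\[
\frac{\log3}{\log\beta}=\dim_H\mu_\beta\le\dim_H\cU_\beta\le\dim_H\cS_\beta\le\frac{\log3}{\log\beta}.
\]
Since $\beta<2$, we can choose $k$ with $\sum_{i=2}^{k+1}\beta^{-i}\ge1/\beta$. Any point with a coding that begins with $AB^k$ has first coordinate at least $1/\beta$, and so lies in $f_A(\Delta_\beta)\cap f_B(\Delta_\beta)$. Hence the codings of points of $\widetilde\cU_\beta$ avoid $AB^k$, and $\dim_H\widetilde\cU_\beta<\log3/\log\beta$ by \eqref{eq:avoid}.

(ii). First let $\beta\in\mathcal R$. Then there are distinct words $\mathbf u,\mathbf u'$ over $\{A,B\}$ with the same length and the same value. Almost every sequence contains infinitely many disjoint copies of $\mathbf u$. Any subset of them can be replaced by $\mathbf u'$ without changing the point, which gives a continuum of codings. A unique coding must avoid $\mathbf u$, so \eqref{eq:avoid} gives the dimension bound.

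Now let $\beta<\sqrt3$. Then $\dim_H\cU_\beta\le2<\log3/\log\beta$, and $H(w_1\mid\pi(w))>0$ by \eqref{eq:FH}. Let $\chi(w)$ be the conditional probability of the digit $w_1$ given $\pi(w)$. As $w_{[1,k]}$ is independent of $\sigma^kw$, the conditional probability of $w_{[1,n]}$ given $\pi(w)$ equals $\prod_{k<n}\chi(\sigma^kw)$. By the ergodic theorem this tends to $0$ almost surely. So for $\mu_\beta$-almost every $x$ the compact set $\pi^{-1}(x)$ carries a non-atomic probability measure, and hence has the cardinality of the continuum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
A translate of $\A$ is contained in $\D=\A-\A$, so $(\A,\beta)$ has no exact overlaps. We have
\[
\sum_{\delta\in\D}q(\delta)=\sum_{a\in\A}p_a\,\#\A=\#\A<\beta .
\]
Therefore $\sum_\delta q(\delta)^\theta\le\beta$ for some $\theta\in(0,1)$. By Lemma \ref{lem:33} the cost $\theta\ell$ is admissible, and the theorem follows from Proposition \ref{prop:41}.
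\end{proof}

\section{Open questions}\label{s6}

At $\beta=\sqrt3$ the constant $\gamma$ of Lemma \ref{lem:35} equals $3$, and our argument has no room left.

\begin{question}
Does $\mu_{\sqrt3}$-almost every point of $\cS_{\sqrt3}$ have a unique coding?
\end{question}

By Theorem \ref{th:1}, $\dim_H\cU_\beta$ tends to $2$ as $\beta$ decreases to $\sqrt3$ outside $\mathcal R$. On the other side of the critical base the theorem gives no non-trivial bound.

\begin{question}
Is $\dim_H\cU_\beta<2$ for every $\beta<\sqrt3$? Does it tend to $2$ as $\beta$ increases to $\sqrt3$ along typical bases?
\end{question}

For the gasket, Lemma \ref{lem:34} allowed us to dispense with any assumption on the difference system. We have no substitute for it on the line.

\begin{question}
Does Theorem \ref{th:2} remain true if only $(\A,\beta)$ is assumed to have no exact overlaps? Is there a version for unequal contraction ratios?
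\end{question}

\end{document}
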